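\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thn}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

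\title{Schellekens' List and the Weierstrass Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Ekeren, Lam, M\"oller and Shimakura showed that a strongly rational, holomorphic vertex operator algebra $V$ of central charge $24$ with $V_1\neq\{0\}$ is the orbifold of the Leech lattice vertex operator algebra by a generalised deep hole lying over one of $11$ classes in $\Co_0$, and that $V_1$ is on Schellekens' list.

We give a short proof of this theorem that can be checked by hand. The necessary dimension formula is derived in one page, by multiplying twisted characters with division values of the Weierstrass function. A comparison of two weight lattices then replaces the computer classification of automorphisms, and the list of $221$ solutions of Schellekens' trace identity is not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

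\section{Introduction}

Let $V$ be a strongly rational, holomorphic vertex operator algebra of central charge $24$ with $V_1\neq\{0\}$. Unless $V$ is the Leech lattice vertex operator algebra $V_\Lambda$, the Lie algebra $V_1$ is semisimple, and the dual Coxeter numbers $h_i^\vee$ and levels $k_i$ of its simple ideals satisfy
\begin{equation}\label{eq:trace}
\frac{h_i^\vee}{k_i}=\frac{\dim(V_1)-24}{24}
\end{equation}
\cite{Sch93,DM04a}. Of the $221$ solutions of this equation only $69$ occur. Schellekens \cite{Sch93} (see also \cite{EMS20}) excluded the others with further trace identities and integer linear programming.

Van Ekeren, Lam, M\"oller and Shimakura \cite{ELMS21} replaced these identities by a connection with the Leech lattice. Their main result, which we reprove here, is:

\begin{thn}[Theorems~\ref{thm:leech} and~\ref{thm:main}]
Let $V$ be a strongly rational, holomorphic vertex operator algebra of central charge $24$ with $V_1\neq\{0\}$. Then $V_1$ is one of the $70$ non-zero Lie algebras on Schellekens' list. Moreover, $V\cong V_\Lambda^{\orb(g)}$ for a generalised deep hole $g\in\Aut(V_\Lambda)$ whose image in $\Or(\Lambda)=\Co_0$ lies in one of $11$ conjugacy classes.
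\end{thn}

The proof in \cite{ELMS21} starts from the dimension formula of M\"oller and Scheithauer \cite{MS23}, whose derivation involves the construction of a vector-valued Eisenstein series and the study of its coefficients. The $221$ solutions are then matched against the classes of $\Co_0$. This leaves $82$ candidates, and $13$ of them are removed by computing conjugacy classes of $\Aut(V_\Lambda)$ by machine.

Several other proofs are known. M\"oller and Scheithauer \cite{MS24} treat the same $82$ candidates by means of hole diagrams. Chigira, Lam and Miyamoto \cite{CLM22} avoid the dimension formula at the price of a case analysis in $\Co_0$, and Lam and Miyamoto \cite{LM23} go on to relate the list to deep holes of $\Lambda$ and to glue codes. The papers \cite{MS24,LM23} also address the uniqueness of $V$, which we do not discuss. Schellekens' list arises as well in the classification of automorphic products of singular weight \cite{DSW23,SWW23,SWW26}.

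\medskip

We keep the basic idea of \cite{ELMS21} (see also \cite{LS20}), which is to orbifold $V$ by the inner automorphism attached to the Weyl vector. For lattices this goes back to Conway and Sloane \cite{CS82} and Borcherds \cite{Bor85}. The rest of the argument is simplified in three ways.

First, we prove the dimension formula directly, in the following form.

\begin{thn}[Theorem~\ref{thm:dim}]
Let $g\in\Aut(V)$ have order $n>1$ and type $0$, and let $V^g$ satisfy the positivity condition. If $D_k$ is the multiplicity of the eigenvalue $\e^{2\pi\ii k/n}$ of $g$ on $V_1$ and $B(x)=6x^2-6x+1$, then
\[
\dim(V^{\orb(g)}_1)=24+n\sum_{k=0}^{n-1}B(k/n)D_k-12R(g),
\]
where $R(g)\geq0$ is an explicit count of twisted vectors of weight less than $1$.
\end{thn}

The idea of pairing the characters with Eisenstein series of weight $2$ is due to \cite{MS23}. The sum over $k$ appears there and in \cite{ELMS21} as one side of Kac's very strange formula. Our observation is that the division values of $\wp$ produce this sum immediately, together with the sign of $R(g)$.

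Second, we compare the lattices of weights of $V$ and of $V_\Lambda$. This gives the order of the image of $g$ in $\Co_0$ and an integrality condition on the determinant of the root lattice of $V_1$ (Proposition~\ref{prop:cond}). The order relation is due to \cite{CLM22}, and the determinant relation behind the condition appears, for the $11$ classes, in Section~4.2 of \cite{LM23}, following \cite{Hoe17}. We give a short proof of both that is valid for every class. Used as obstructions, they dispose of all $13$ spurious candidates.

Third, we solve the resulting numerical problem directly, in the manner of Venkov's treatment of the Niemeier lattices \cite{Ven80}.

Apart from general theory, which we state where it is needed, we quote two finite lists: the $42$ cycle shapes in $\Co_0$ with a fixed space of dimension at least $4$, and Venkov's $23$ root systems. No result of \cite{ELMS21,MS23,MS24,CLM22,LM23} is assumed, and no twisted module of $V_\Lambda$ has to be constructed.

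\subsection*{Outline}
Section~\ref{sec:24} collects facts about $V_1$ and its weights. Section~\ref{sec:dim} contains the dimension formula, and Section~\ref{sec:aut} the required properties of automorphisms of $V_\Lambda$. In Section~\ref{sec:leech} we realise $V$ as an orbifold of $V_\Lambda$ and extract numerical conditions, which we solve in Section~\ref{sec:list}.

\section{Weight-One Lie Algebras in Central Charge 24}\label{sec:24}

This section fixes the notation and records two consequences of Li's construction of twisted modules.

Throughout, $V$ is a holomorphic vertex operator algebra of central charge $24$ that is strongly rational, i.e.\ rational, $C_2$-cofinite, self-dual and of CFT-type. The Lie algebra $V_1$ carries the invariant form given by $x_1y=\ip{x}{y}\mathbf{1}$.

\begin{prop}[\cite{DM04a,DM04b,DM06}]\label{prop:DM}
Suppose that $V_1\neq\{0\}$ and $V\not\cong V_\Lambda$. Then $V_1=\bigoplus_i\g_i$ is semisimple, and $V$ is a finite direct sum of irreducible, integrable highest-weight modules for the corresponding affine algebra, with levels $k_i\in\Z_{>0}$. The Virasoro vector of $V$ is the Sugawara vector, and \eqref{eq:trace} holds. In particular, $\dim(V_1)>24$.
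\end{prop}

For the rest of the section let $V_1$ be non-zero and semisimple, of rank $r$. We write the two sides of \eqref{eq:trace} as
\[
\kappa=a/b\qquad\text{with coprime } a,b\in\Z_{>0}.
\]
The rank, Coxeter number and lacing number of $\g_i$ are $r_i$, $h_i$ and $l_i$. A second subscript, as in $D_{4,6}$, denotes the level.

Fix a Cartan subalgebra $\hh$ and positive roots, with Weyl vector $\rho$, and identify $\hh$ with $\hh^*$ via $\ip{\cdot}{\cdot}$. The long roots of $\g_i$ then have norm $2/k_i$ and the shortest ones have norm $2/(l_ik_i)$. By \eqref{eq:trace} the Killing form of $V_1$ is $2\kappa\ip{\cdot}{\cdot}$. This and the strange formula of Freudenthal and de Vries give
\begin{equation}\label{eq:killing}
\sum_{\alpha>0}\ip{\alpha}{x}^2=\kappa\ip{x}{x}\quad(x\in\hh),\qquad\ip{\rho}{\rho}=\frac{\kappa\dim(V_1)}{12}=2\kappa(\kappa+1).
\end{equation}

As $V$ is simple and self-dual, the weights of $\hh$ on $V$ form a group $X$. It lies between the root lattice $Q$ and the weight lattice of $V_1$. A prime denotes the dual lattice, so that $x\in X'$ if and only if $\e^{2\pi\ii x_0}=\id$.

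Let $x$ be in the rational span of the roots. By Section~5 of \cite{Li96}, the irreducible $\e^{-2\pi\ii x_0}$-twisted $V$-module is realised on the space $V$. In this realisation $V^{(x)}$ all $\hh$-weights are shifted by $x$, and the Virasoro modes are
\begin{equation}\label{eq:shift}
L_j^{(x)}=L_j+x_j+\delta_{j,0}\ip{x}{x}/2.
\end{equation}

\begin{lem}\label{lem:unitary}
The eigenvalues of $L_0^{(x)}$ are non-negative, and $L_0^{(x)}v=0$ implies $L_{-1}^{(x)}v=0$.
\end{lem}
\begin{proof}
Integrable highest-weight modules are unitary \cite[Theorem~11.7]{Kac90}. Hence $V$ has a positive-definite Hermitian form for which $L_j$ and $x_j$ are adjoint to $L_{-j}$ and $x_{-j}$. If $v$ belongs to the lowest eigenvalue $\Delta$ of $L_0^{(x)}$, then $L_1^{(x)}v=0$, and so $\|L_{-1}^{(x)}v\|^2=2\Delta\|v\|^2$.
\end{proof}

\begin{lem}\label{lem:X}
The lattice $X'$ is even, and its vectors of norm $2$ are roots of $V_1$. Moreover, $b\rho\in X$.
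\end{lem}
\begin{proof}
For $x\in X'$ the module $V^{(x)}$ is untwisted and thus isomorphic to $V$. It contains the vector $\mathbf{1}$, which has $\hh$-weight $x$ and conformal weight $\ip{x}{x}/2$ there. This proves the first sentence. Since every $\ip{\alpha}{x}$ is an integer, \eqref{eq:killing} yields
\[
2\ip{b\rho}{x}=b\sum_{\alpha>0}\ip{\alpha}{x}\equiv b\sum_{\alpha>0}\ip{\alpha}{x}^2=a\ip{x}{x}\equiv0\pmod 2.
\]
So $b\rho\in X''=X$.
\end{proof}

The parity argument follows \cite{Bor85}, and a variant of it is used in \cite{ELMS21}.

\section{Dimension Formula and Weierstrass Function}\label{sec:dim}

Here we state the results of cyclic orbifold theory that we need and deduce the dimension formula. The Lie algebra $V_1$ may be arbitrary.

\subsection{Cyclic Orbifolds}
The following is proved in \cite{EMS20}, on the basis of \cite{DLM00,Miy15,CM16}. Let $g\in\Aut(V)$ have order $n>1$, and put $\zeta=\e^{2\pi\ii/n}$. Assume that $g$ has \emph{type $0$}, meaning that the irreducible $g$-twisted module $V(g)$ has conformal weights in $(1/n)\Z$.

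Then $V(g^i)=\bigoplus_{j\in\Z_n}W^{(i,j)}$ for $i\in\Z_n$, where the $W^{(i,j)}$ are the $n^2$ distinct irreducible $V^g$-modules. They can be labelled so that $W^{(0,j)}$ is the $\zeta^j$-eigenspace of $g$ on $V$, the conformal weights of $W^{(i,j)}$ lie in $ij/n+\Z$, and the functions
\[
T_{(i,j)}(\tau)=\sum_{k\in\Z_n}\zeta^{jk}\ch W^{(i,k)},\qquad\ch W=\tr_Wq^{L_0-1},\quad q=\e^{2\pi\ii\tau},
\]
which are holomorphic on the upper half-plane, satisfy
\begin{equation}\label{eq:mod}
T_{(i,j)}(M\tau)=T_{(i,j)M}(\tau)\qquad\text{for }M\in\SL_2(\Z).
\end{equation}

Assume also the \emph{positivity condition}: for $(i,j)\neq(0,0)$ all conformal weights of $W^{(i,j)}$ are positive. Then $V^{\orb(g)}=\bigoplus_{i}W^{(i,0)}$ is a $\Z_n$-graded, strongly rational, holomorphic vertex operator algebra of central charge $24$. The \emph{inverse automorphism} $g^*$ of $V^{\orb(g)}$ acts on $W^{(i,0)}$ by $\zeta^i$. It has order $n$ and type $0$, its modules are the $W^{(i,j)}$ with the two indices interchanged, and its orbifold is $V$.

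\subsection{Dimension Formula}
We define
\[
R(g)=\sum_{\substack{i,t\geq1\\it<n}}t\left(\dim W^{(i,-t)}_{1-it/n}+\dim W^{(-i,t)}_{1-it/n}\right)\geq0,
\]
where the subscript is the conformal weight. The same spaces occur in $R(g^*)$, so
\begin{equation}\label{eq:sym}
R(g)=0\iff R(g^*)=0.
\end{equation}
Let $B(x)=6x^2-6x+1$, which is six times the second Bernoulli polynomial.

\begin{thm}\label{thm:dim}
Let $g\in\Aut(V)$ have order $n>1$ and type $0$, and let $V^g$ satisfy the positivity condition. Let $D_k$ be the dimension of the $\zeta^k$-eigenspace of $g$ on $V_1$. Then
\[
\dim(V_1^{\orb(g)})=24+n\sum_{k=0}^{n-1}B(k/n)D_k-12R(g).
\]
\end{thm}
\begin{proof}
For $(i,j)\neq(0,0)$ in $\Z_n^2$ let $\wp_{(i,j)}(\tau)$ be $(2\pi\ii)^{-2}$ times the value at $(i\tau+j)/n$ of the Weierstrass function of $\Z\tau+\Z$. These functions are permuted as in \eqref{eq:mod}, but with weight $2$. Hence
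\[
F=\frac1n\sum_{(i,j)\neq(0,0)}\wp_{(i,j)}T_{(i,j)}
\]
is a weakly holomorphic modular form of weight $2$ for $\SL_2(\Z)$. The differential $F\,d\tau$ on the modular curve has no pole outside the cusp, so the constant term of $F$ vanishes. We compute this term from the expansion \cite[Theorem~I.6.2]{Sil94}
\[
\wp_{(i,j)}=\frac{E_2}{12}+\sum_{s\in\Z}f(\zeta^jq^{s+i/n}),\qquad f(y)=f(1/y)=\frac{y}{(1-y)^2},
\]
where $E_2=1-24q-\dots$ and $f(y)=\sum_{t\geq1}ty^t$ for $|y|<1$. Put $D=\dim(V_1)$ and $D^*=\dim(V_1^{\orb(g)})$. There are three contributions.

(i) The terms with $E_2$ add up to $\frac{E_2}{12}(\ch V^{\orb(g)}-\frac1n\ch V)$. They contribute
\[
\frac{D^*-24}{12}-\frac{D}{12n}+\frac2n.
\]

(ii) For $i=0$ the sum over $s$ is $f(\zeta^j)+(\zeta^j+\zeta^{-j})q+O(q^2)$, while $T_{(0,j)}=q^{-1}+\sum_k\zeta^{jk}D_k+O(q)$. We have
\[
\sum_{j=1}^{n-1}\zeta^{jk}f(\zeta^j)=\frac{1-n^2B(k/n)}{12}\qquad(0\leq k<n),
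\]
because both sides, as functions of $k\in\Z_n$, have sum $0$ and second difference $n\delta_{k,0}-1$. The contribution is therefore
\[
\frac{D}{12n}-\frac{n}{12}\sum_{k=0}^{n-1}B(k/n)D_k-\frac2n.
\]

(iii) For $0<i<n$ the sum over $s$ is
\[
\sum_{s\geq0}\sum_{t\geq1}t\left(\zeta^{jt}q^{t(s+i/n)}+\zeta^{-jt}q^{t(s+(n-i)/n)}\right),
\]
and $\frac1n\sum_j\zeta^{\pm jt}T_{(i,j)}=\ch W^{(i,\mp t)}$. The constant term of $q^x\ch W$ is $\dim W_{1-x}$, which by positivity vanishes for $x\geq1$. So only $s=0$ matters. Replacing $i$ by $n-i$ in the second summand, we find that the contribution is $R(g)$.

The sum of (i), (ii) and (iii) is zero, which is the assertion.
\end{proof}

\section{Automorphisms of the Leech Lattice Vertex Operator Algebra}\label{sec:aut}

We now specialise to $V_\Lambda=M(1)\otimes\C_\varepsilon[\Lambda]$, where $M(1)$ is the Heisenberg vertex operator algebra and $\C_\varepsilon[\Lambda]$ is the twisted group algebra with basis $\ee_\lambda$.

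By \cite{DN99}, every $g\in\Aut(V_\Lambda)$ acts on $(V_\Lambda)_1=\Lambda\otimes\C$, and hence on $M(1)$, by some $\nu\in\Or(\Lambda)$. On $\C_\varepsilon[\Lambda]$ it acts by an algebra automorphism with $g\ee_\lambda\in\C\ee_{\nu\lambda}$. Let $m$ be the order of $\nu$ and $\prod_{t\mid m}t^{e_t}$ its cycle shape, so that its characteristic polynomial is $\prod_t(x^t-1)^{e_t}$. We set
\[
S(\nu)=\sum_te_t/t,\qquad P(\nu)=\prod_tt^{e_t}\in\Z_{>0}.
\]
Let $\Lambda^\nu$ be the fixed lattice, $\Lambda_\nu$ its orthogonal complement in $\Lambda$, and $\pi$ the orthogonal projection onto the fixed space. Unimodularity gives $\pi(\Lambda)=(\Lambda^\nu)'$, $(1-\pi)(\Lambda)=\Lambda_\nu'$ and $\det(\Lambda^\nu)=\det(\Lambda_\nu)$. The next two facts are standard.

\begin{lem}\label{lem:lattice}
The restriction of $g$ to $M(1)\otimes\C_\varepsilon[\Lambda_\nu]$ has order $m$, and $\det(\Lambda^\nu)$ divides $P(\nu)$.
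\end{lem}
\begin{proof}
Let $\lambda\in\Lambda_\nu$ and $g^m\ee_\lambda=c\,\ee_\lambda$. Since $\sum_{j=0}^{m-1}\nu^j\lambda=0$, the product $z=\ee_\lambda\cdot g\ee_\lambda\cdots g^{m-1}\ee_\lambda$ is a non-zero scalar. Thus $z=gz=c\,\ee_\lambda^{-1}z\ee_\lambda=cz$, and $c=1$. As $g$ has order $m$ on $M(1)$, the first claim follows.

Next, $(1-\nu)\Lambda_\nu'=(1-\nu)\Lambda\subseteq\Lambda_\nu$. So $[\Lambda_\nu':\Lambda_\nu]$ divides the determinant of $1-\nu$ on $\Lambda_\nu'$, which is $P(\nu)$.
\end{proof}

Suppose that $g$ satisfies the hypotheses of Theorem~\ref{thm:dim}. As $\sum_{k=0}^{t-1}B(k/t)=1/t$, the theorem reads
\begin{equation}\label{eq:dimleech}
\dim((V_\Lambda^{\orb(g)})_1)=24+nS(\nu)-12R(g).
\end{equation}

\begin{defi}[\cite{MS23}]
Such an automorphism $g$ is a \emph{generalised deep hole} if $\dim((V_\Lambda^{\orb(g)})_1)=24+nS(\nu)$ and $\rk((V_\Lambda^{\orb(g)})_1)=\rk((V_\Lambda^g)_1)$. The identity also counts as one.
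\end{defi}

In \cite{MS23,ELMS21} the number $nS(\nu)$ is written as $\sum_{d\mid n}c_n(d)\dim((V_\Lambda^{g^d})_1)$, where $\sum_{d\mid n}c_n(d)\gcd(t,d)=n/t$ for all $t\mid n$. The two expressions agree because the fixed space of $\nu^d$ has dimension $\sum_te_t\gcd(t,d)$.

Finally, $\Co_0$ has exactly $42$ conjugacy classes with $\rk(\Lambda^\nu)\geq4$, and they have distinct cycle shapes. These are listed in Table~\ref{tab:42} (see Table~I in \cite{Kon85} and also \cite{CHVZ18}).

\section{Passage to the Leech Lattice}\label{sec:leech}

In this section $V_1$ is non-zero and semisimple, with the notation of Section~\ref{sec:24}. Following \cite{ELMS21} we put
\[
u=\rho/\kappa,\qquad\sigma=\e^{2\pi\ii u_0}.
\]
Let $n$ be the order of $\sigma$ on $V$, and let $N=n/\kappa$. We shall not need to determine $n$ in advance. By \eqref{eq:killing},
\begin{equation}\label{eq:norm}
\ip{u}{u}/2=1+1/\kappa=1+N/n.
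\end{equation}

\begin{prop}\label{prop:sigma}
The number $N$ is an integer divisible by each $l_ik_i$. The automorphism $\sigma$ has type $0$, the algebra $V^\sigma$ satisfies the positivity condition, $V_1^\sigma=\hh$, and
\[
\dim(V_1^{\orb(\sigma)})=24-12R(\sigma).
\]
\end{prop}
\begin{proof}
A shortest simple root $\alpha$ of $\g_i$ has $\ip{\alpha}{u}=1/(l_ik_i\kappa)$. This lies in $(1/n)\Z$, so $N\in l_ik_i\Z$. Now \eqref{eq:shift} and \eqref{eq:norm} show that $V(\sigma)=V^{(-u)}$ has conformal weights in $(1/n)\Z$.

By Lemma~\ref{lem:unitary} the conformal weights of $W^{(i,j)}\subseteq V^{(-iu)}$ are non-negative, and a vector of weight $0$ is killed by $L_{-1}$. Such a vector generates a copy of $V^\sigma$ \cite[Proposition~3.4]{Li94}, so it can exist only for $(i,j)=(0,0)$. This is the positivity condition.

The highest root $\theta$ of $\g_i$ has $\ip{\theta}{u}=1-1/h_i^\vee$. Hence $0<\ip{\alpha}{u}<1$ for every positive root $\alpha$, so that $V_1^\sigma=\hh$ and $n>1$. Using $B(1-x)=B(x)$ and \eqref{eq:killing} we obtain
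\begin{align*}
\sum_kB(k/n)D_k&=r+2\sum_{\alpha>0}B(\ip{\alpha}{u})=\dim(V_1)+12\kappa\ip{u}{u}-24\ip{\rho}{u}\\
&=\dim(V_1)-12\ip{\rho}{\rho}/\kappa=0.
\end{align*}
Theorem~\ref{thm:dim} gives the last claim.
\end{proof}

\begin{thm}\label{thm:leech}
The orbifold $V^{\orb(\sigma)}$ is isomorphic to $V_\Lambda$. The inverse automorphism $g=\sigma^*$ is a generalised deep hole with $V_\Lambda^{\orb(g)}\cong V$.
\end{thm}
\begin{proof}
The space $V_1^{\orb(\sigma)}$ contains $\hh\neq\{0\}$ and has dimension at most $24$. So $V^{\orb(\sigma)}\cong V_\Lambda$ by Proposition~\ref{prop:DM}, and then $R(\sigma)=0$. By \eqref{eq:sym} also $R(g)=0$, and \eqref{eq:dimleech} gives the first condition in the definition. The second holds since $(V_\Lambda^g)_1=V_1^\sigma=\hh$.
\end{proof}

Let $\nu\in\Or(\Lambda)$ be the image of $g$ and $m$ its order. Part~(1) of the next result is from \cite{ELMS21}. For the origin of the other parts see the introduction.

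\begin{prop}\label{prop:cond}
The following hold.
\begin{enumerate}
\item $\rk(\Lambda^\nu)=r$ and $S(\nu)=24/N$.
\item $N=bm$.
\item $m^2P(\nu)\det(Q)$ is an integer divisible by $[X:Q]^2$.
\end{enumerate}
\end{prop}
\begin{proof}
The fixed space of $\nu$ is $\hh$. By \eqref{eq:dimleech} we have $nS(\nu)=\dim(V_1)-24=24\kappa$. This proves (1).

The $\hh$-weights of $V^\sigma$ form the sublattice $X_0=\{\lambda\in X\mid\ip{\lambda}{u}\in\Z\}$, which has index $n$ in $X$. Those of $V_\Lambda=\bigoplus_iW^{(i,0)}$ form the lattice $Y=\pi(\Lambda)\supseteq X_0$. Each $W^{(i,0)}$ is an irreducible $V^\sigma$-module, and $Y(v,z)w\neq0$ for non-zero $v,w\in V_\Lambda$. Hence the weights of $W^{(i,0)}$ make up exactly the coset $iy+X_0$, where $y$ is any weight of $W^{(1,0)}$. We compute the order $[Y:X_0]$ of $y$ modulo $X_0$ in two ways.

On the one hand, the subspace of $V_\Lambda$ of $\hh$-weight $0$ is $M(1)\otimes\C_\varepsilon[\Lambda_\nu]$. The eigenvalues of $g$ on it are the $\zeta^i$ with $iy\in X_0$. By Lemma~\ref{lem:lattice} there are $m$ of them, so $[Y:X_0]=n/m$.

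On the other hand, $W^{(1,0)}\subseteq V^{(-u)}$ has integral conformal weights. By \eqref{eq:shift} this means that $y=\lambda-u$ with $\lambda\in X$ and $\ip{\lambda}{u}\equiv\ip{u}{u}/2\pmod\Z$. So $\ip{y}{u}\equiv-b/a\pmod\Z$ by \eqref{eq:norm}, and $iy\in X_0$ forces $a\mid i$. Conversely, $ay=a\lambda-b\rho$ lies in $X$ by Lemma~\ref{lem:X}, and hence in $X_0$. So $[Y:X_0]=a$.

Thus $n=am$, which is (2). Moreover, $n^2\det(X)=\det(X_0)=a^2\det(Y)=a^2/\det(\Lambda^\nu)$, and therefore
\[
m^2\det(\Lambda^\nu)\det(Q)=\det(Q)/\det(X)=[X:Q]^2.
\]
Now (3) follows from Lemma~\ref{lem:lattice}.
\end{proof}

\section{Schellekens' List by Hand}\label{sec:list}

It remains to solve the conditions of the previous section. We first ignore part~(3) of Proposition~\ref{prop:cond}. What is left is
\begin{equation}\label{eq:system}
\sum_ir_i=r,\qquad\sum_ir_ih_i=24(\kappa+1)-r,\qquad h_i^\vee=k_i\kappa,\qquad l_ik_i\mid N.
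\end{equation}
In particular, $a\mid h_i^\vee$, $b\mid k_i$ and $l_ih_i^\vee\mid n=N\kappa$. As $\dim(V_1)>24$, we have $r\geq4$. So $(r,N,b)$ is the triple attached in Table~\ref{tab:42} to a class with $S(\nu)\neq0$.

For the reader's convenience we recall that $h=h^\vee=j+1,\,2j-2,\,12,\,18,\,30$ for $A_j$, $D_j$, $E_6$, $E_7$, $E_8$, and that $(h,h^\vee)=(2j,2j-1)$, $(2j,j+1)$, $(12,9)$, $(6,4)$ for $B_j$, $C_j$, $F_4$, $G_2$. Always $h_i\leq l_ih_i^\vee$. The dimensions $j(h+1)$ in small rank $j$ are:
\[
\begin{array}{c|l}
1&A_1\colon3\\
2&A_2\colon8,\quad B_2=C_2\colon10,\quad G_2\colon14\\
3&A_3\colon15,\quad B_3,C_3\colon21\\
4&A_4\colon24,\quad D_4\colon28,\quad B_4,C_4\colon36,\quad F_4\colon52\\
5&A_5\colon35,\quad D_5\colon45,\quad B_5,C_5\colon55\\
6&A_6\colon48,\quad D_6\colon66,\quad B_6,C_6,E_6\colon78
\end{array}
\]
One remark will be used three times. If $n=4$, only $A_1$ and $A_3$ can occur, and the number of ideals $A_3$ is $(\dim(V_1)-3r)/6$.

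\begin{prop}\label{prop:enum}
The pair consisting of $\nu$ and the affine structure of $V$ is one of the $69$ in Table~\ref{tab:69} or one of the seven in Table~\ref{tab:7}.
\end{prop}
\begin{proof}
The levels are determined by $V_1$, so we omit them.

\smallskip\noindent\emph{Case 1: $N=1$, $r=24$.}
All ideals are simply-laced with the same Coxeter number $\kappa$. The root systems of rank $24$ with this property are the $23$ of Venkov \cite{Ven80} (see also \cite[Chapter~18]{CS99}).

\smallskip\noindent\emph{Case 2: $N=p\in\{2,3,5\}$, $b=1$, $r=48/(p+1)$.}
An ideal of level $p$ is simply-laced with $h_i=p\kappa$. For $\kappa=1$ level $1$ is impossible, and we get $A_1^{16}$, $A_2^6$, $A_4^2$. Let $\kappa>1$ and put $w_i=r_i(p\kappa-h_i)/(\kappa-1)$. Since $pr-24=24-r$, \eqref{eq:system} gives
\[
\sum_iw_i=24-r.
\]
Ideals of level $p$ have $w_i=0$. At level $1$ we have $w_i=j,2,3$ for $B_j,C_j,F_4$ (here $p=2$) and $w_i=4$ for $G_2$ (here $p=3$). The simply-laced ideals of level $1$, of total rank $r'$ say, together contribute $(p-1)r'\kappa/(\kappa-1)$. Once the level-$1$ part is known, the remaining rank has to be filled with simply-laced ideals of Coxeter number $p\kappa$.

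For $p=5$ we get $r'=4-4/\kappa$, so the level-$1$ part is $A_1^2$ or $A_3$. The first extends to $D_6A_1^2$. The second does not extend, since Coxeter number $20$ does not occur in rank at most $5$.

For $p=3$ and in the absence of $G_2$ we get $r'=6-6/\kappa$, so the level-$1$ part is $A_1^3$, $A_2^2$ or $A_5$. If $G_2$ occurs, then $\kappa=4$ and the level-$1$ part is $G_2^3$ or $A_3G_2$. These five extend uniquely, by $A_5D_4$, $A_8$, $E_7$, $E_6$ and $D_7$, respectively.

For $p=2$ the number $r'\kappa/(\kappa-1)$ is an integer not exceeding $8$, so $r'\leq7$ and $\kappa-1\mid r'$. Types $D$ and $E$ at level $1$ would require $\kappa\geq6$ and hence $r'=\kappa-1\in\{5,7\}$. But neither $D_4$ ($\kappa=6$) nor $D_5$ ($\kappa=8$) can be completed to that rank. So the ideals of level $1$ are among
\[
A_{\kappa-1},\quad C_{\kappa-1}\ (\kappa\geq3),\quad B_{(\kappa+1)/2}\ (\kappa\geq5\text{ odd}),\quad F_4\ (\kappa=9),
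\]
with $w_i=\kappa$, $2$, $(\kappa+1)/2$, $3$. Apart from $C_{\kappa-1}^4$ with $\kappa\geq6$, whose rank exceeds $16$, the partitions of $8$ into such parts are the following. Each has at most one extension to rank $16$.
\[
\begin{array}{c|l|l}
\kappa&\text{level }1&\text{level }2\\\hline
2&A_1^4&A_3^4\\
3&C_2^4&D_4^2\\
3&A_2^2C_2&A_5^2\\
4&C_3^4&\text{impossible}\\
4&A_3C_3^2&A_7\\
4&A_3^2&D_5^2\\
5&C_4^4&0\\
5&B_3^2C_4&D_6\\
5&A_4B_3&A_9
\end{array}
\qquad
\begin{array}{c|l|l}
\kappa&\text{level }1&\text{level }2\\\hline
6&A_5C_5&E_6\\
7&B_4C_6^2&0\\
7&B_4^2&D_8\\
8&A_7&D_9\\
9&C_8F_4^2&0\\
9&B_5F_4&E_7\\
11&B_6C_{10}&0\\
15&B_8&E_8
\end{array}
\]

\smallskip\noindent\emph{Case 3: $N=4$, $b=2$, $r=12$.}
For $a=1$ we have $n=2$ and get $A_1^{12}$. For odd $a\geq3$, \eqref{eq:system} gives
\[
\sum_i\frac{r_i(h_i-a-1)}{a-1}=0.
\]
The possible ideals of level $2$ are $A_{a-1}$, $B_{(a+1)/2}$, $C_{a-1}$ ($a\geq5$) and $F_4$ ($a=9$), with summands $-1$, $0$, $a-3$ and $1$. An ideal of level $4$ is simply-laced with $h_i=2a$, and its summand is $r_i\geq4$.

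An ideal with summand $c>0$ must be accompanied by $c$ copies of $A_{a-1}$. Together they have rank $(a-1)(a-2)$, $12$ or $ar_i$, respectively. This is at least $12$, with equality just for $C_4A_4^2$, $F_4A_8$ and $D_4A_2^4$. If no summand is positive, all vanish, and we get $B_j^{12/j}$ with $j\in\{2,3,4,6,12\}$.

\smallskip\noindent\emph{Case 4: $N=4$, $b=1$, $r\in\{8,10\}$.}
For $\kappa=1$ we have $n=4$, and the only solution is $A_3^3A_1$. For $\kappa=2$ the possible ideals are $A_1$, $A_3$, $C_3$, $D_5$, $A_7$, on which $(\dim-3\rk)/6$ takes the values $0,1,2,5,7$. The total must be $7$ if $r=10$ and $8$ if $r=8$. This leaves $A_7A_1^3$ and $D_5C_3A_1^2$.

Let $\kappa\geq3$. Since $\sum_ir_ih_i>2\kappa r$, some ideal has $l_ik_i=4$. It is $A_{4\kappa-1}$, $D_{2\kappa+1}$, $C_{2\kappa-1}$ or $E_6$ ($\kappa=3$). Its rank is at most $10$ and its dimension at most $24(\kappa+1)$. So it is $C_7$ with $\kappa=4$, or one of $D_7$, $E_6$, $C_5$ with $\kappa=3$.

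The complement of $C_7$ has dimension $15$ and must be $A_3$. For $\kappa=3$ the complement has dimension $5$, $18$ or $41$ and is built from $A_2$, $B_2$, $D_4$, $A_5$, which leaves $E_6B_2A_2$. All five solutions have $r=10$.

\smallskip\noindent\emph{Case 5: $N=6$, $b=1$, $r=8$.}
Here $\sum_ir_ih_i=8(3\kappa+2)$, so some ideal has $h_i\geq3\kappa+2$ and hence $l_ik_i=6$. It is simply-laced with $h_i=6\kappa$, or $C_{3\kappa-1}$ ($\kappa\geq2$), or $F_4$ ($\kappa=3$). The bounds on rank and dimension leave $A_5$ and $D_4$ ($\kappa=1$), $C_5$ ($\kappa=2$) and $F_4$.

The complement then has (rank, dimension) equal to $(3,13)$, $(4,20)$, $(3,17)$ or $(4,44)$. As $G_2$ cannot occur for $\kappa=1$, we get $A_5B_2A_1$, $D_4B_2^2$ and $C_5G_2A_1$.

\smallskip\noindent\emph{Case 6: $N=8$, $b=2$, $r=8$.}
Here $a$ is odd, $n=4a$ and $\dim(V_1)=24+12a$. For $a=1$ we get $A_3^2A_1^2$.

For $a=3$ no ideal has rank $1$ or $3$, so all ranks are even. The possible ideals of even rank and dimension at most $60$ are $A_2$, $B_2$ and $D_4$. They give $\dim(V_1)\leq56<60$.

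For $a\geq5$ all ideals have rank at least $3$. The dimensions $80,120,136,248$ of the simple algebras of rank $8$ are not $12$ modulo $24$, so the ranks are $3+5$ or $4+4$. Rank $3$ forces $a=5$, but no algebra of rank $5$ has $5\mid h^\vee$. For ranks $4+4$ we have $a=5,7,9$, and the dimension is at most $72,72,104$, which is too small.

\smallskip\noindent\emph{Case 7: $N=9$, $b=3$, $r=8$.}
Now $\sum_ir_i(h_i-a)=16$. The summand is $0$ for a simply-laced ideal of level $3$, it is $4$ for $G_2$ ($a=4$), and it is $2ar_i$ for an ideal of level $9$, which is simply-laced with $h_i=3a$. Without level $9$ we get $G_2^4$. Otherwise $ar_i\leq8$ and $h_i=3a$ force $a\leq2$. The level-$9$ part then has rank $8/a$, and we get $A_2^4$ and $D_4A_1^4$.

\smallskip\noindent\emph{Case 8: $r=6$.}
As $b\mid4$, the dimension is a multiple of $6$. If it exceeds $42$, some ideal has rank at least $4$. From the dimensions listed above, $V_1$ is then one of
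\[
A_6,\ D_5A_1\ (48),\qquad F_4A_2\ (60),\qquad F_4G_2,\ D_6\ (66),\qquad B_6,\ C_6,\ E_6\ (78).
\]
The last five violate $a\mid h_i^\vee$, where $a=7$ or $9$. The first three require $N=7$, $8$ and $12$.

The remaining dimensions $30$, $36$, $42$ have $\kappa=1/4$, $1/2$, $3/4$, so $N=16$, $12$, $16$ and $n=4$, $6$, $12$. The first gives $A_3^2$. For the second, the possible ideals $A_1$, $A_2$, $B_2$, $D_4$, $A_5$ have $\dim/\rk=3,4,5,7,7$. The average must be $6$, which leaves $D_4A_2$. For the third, the ideals are among the same five and the average must be $7$, which is impossible in rank $6$.

\smallskip\noindent\emph{Case 9: $r=4$.}
The algebras of rank $4$ and dimension greater than $24$ are $F_4$, $D_4$, $G_2^2$, $B_4$ and $C_4$. For $F_4$ the level is not an integer. The other four have $b>1$ and $l_ik_i=36$, $72$, $28$, $20$. Since $N\in\{16,20,24,32,36\}$, only $D_4$ with $N=36$ and $C_4$ with $N=20$ remain.

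\smallskip
These cases cover Table~\ref{tab:42}. For each solution the triple $(r,N,b)$ belongs to a single class.
\end{proof}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|ccc}
\nu&\text{Affine structure}&m^2P(\nu)&\det(Q)&\text{Product}\\\hline
1^22^23^26^2&D_{4,6}B_{2,3}^2&2^63^6&2^{-2}3^{-8}&16/9\\
3^8&A_{2,9}^4&3^{10}&3^{-12}&1/9\\
3^8&D_{4,9}A_{1,3}^4&3^{10}&2^63^{-12}&64/9\\
3^8&G_{2,3}^4&3^{10}&3^{-12}&1/9\\
4^6&A_{3,16}^2&2^{16}&2^{-20}&1/16\\
6^4&D_{4,36}&2^63^6&2^{-6}3^{-8}&1/9\\
2^44^4&A_{3,8}^2A_{1,4}^2&2^{16}&2^{-16}&1
\end{array}
\]
\caption{The seven extra solutions in Proposition~\ref{prop:enum}.}\label{tab:7}
\end{table}

\begin{thm}\label{thm:main}
Let $V$ be a strongly rational, holomorphic vertex operator algebra of central charge $24$ with $V_1\neq\{0\}$. Then $V_1$ is abelian of dimension $24$ or one of the $69$ semisimple Lie algebras in Table~\ref{tab:69}, with the levels given there. These are the $70$ non-zero entries of Table~1 in \cite{Sch93}. Moreover, $V\cong V_\Lambda^{\orb(g)}$ for a generalised deep hole $g$ whose image in $\Or(\Lambda)$ lies in one of the $11$ classes of Table~\ref{tab:69}.
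\end{thm}
\begin{proof}
If $V\cong V_\Lambda$, take $g=\id$. Otherwise $V_1$ is semisimple, and by Theorem~\ref{thm:leech} and Proposition~\ref{prop:enum} we only have to exclude the rows of Table~\ref{tab:7}.

The number $\det(Q)$ is the determinant of the Cartan matrix times the product of $\ip{\alpha}{\alpha}/2$ over the simple roots. This gives the values in the table. In the first six rows $m^2P(\nu)\det(Q)$ is not an integer, contrary to Proposition~\ref{prop:cond}(3).

In the last row the same proposition gives $X=Q$. A root $\alpha$ of an ideal $A_{1,4}$ has norm $1/2$, so $2\alpha$ is a vector of norm $2$ in $Q'=X'$. By Lemma~\ref{lem:X} it is a root. This is impossible, since the root system of $V_1$ is reduced.
\end{proof}

\clearpage
\appendix
\section{Tables}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|p{10cm}}
$r$&$b$&Cycle shapes $[N]$\\\hline\hline
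24&1&$1^{24}\ [1]$\\\hline
16&1&$1^82^8\ [2]$\\\hline
12&1&$1^63^6\ [3]$\\
&2&$2^{12}\ [4]$\\\hline
10&1&$1^42^24^4\ [4]$\\\hline
8&1&$1^82^{-8}4^8\ [4]$, \ $1^45^4\ [5]$, \ $1^22^23^26^2\ [6]$\\
&2&$2^44^4\ [8]$\\
&3&$3^8\ [9]$\\
&--&$1^{-8}2^{16}$\\\hline
6&1&$1^42^13^{-4}6^5\ [6]$, \ $1^52^{-4}3^16^4\ [6]$, \ $1^37^3\ [7]$, \ $1^22^14^18^2\ [8]$\\
&2&$2^36^3\ [12]$\\
&4&$4^6\ [16]$\\
&--&$1^{-3}3^9$, \ $1^{-4}2^64^4$, \ $1^{-4}2^53^46^1$\\\hline
4&1&$1^42^{-2}4^{-2}8^4\ [8]$, \ $1^33^{-2}9^3\ [9]$, \ $1^22^15^{-2}10^3\ [10]$, \ $1^32^{-2}5^110^2\ [10]$,\newline $1^211^2\ [11]$, \ $1^22^{-2}3^24^26^{-2}12^2\ [12]$, \ $1^12^23^14^{-2}12^2\ [12]$,\newline $1^23^{-2}4^16^212^1\ [12]$, \ $1^12^17^114^1\ [14]$, \ $1^13^15^115^1\ [15]$\\
&2&$2^44^{-4}8^4\ [16]$, \ $2^210^2\ [20]$, \ $2^14^16^112^1\ [24]$\\
&4&$4^28^2\ [32]$\\
&6&$6^4\ [36]$\\
&--&$2^{-4}4^8$, \ $1^{-1}5^5$, \ $1^{-2}2^43^{-2}6^4$, \ $1^{-1}2^{-1}3^36^3$, \ $1^{-2}2^34^18^2$,\newline $1^{-2}2^35^210^1$, \ $1^{-2}2^23^24^112^1$
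\end{tabular}
\medskip
\caption{The $42$ classes of $\Co_0$ with $r=\rk(\Lambda^\nu)\geq4$, with $N=24/S(\nu)$ and $b=N/m$. A dash means $S(\nu)=0$.}\label{tab:42}
\end{table}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|r|p{9.3cm}}
$\nu$&No.&Affine structures (level $1$ omitted)\\\hline\hline
$1^{24}$&23&$A_1^{24}$, $A_2^{12}$, $A_3^8$, $A_4^6$, $A_5^4D_4$, $D_4^6$, $A_6^4$, $A_7^2D_5^2$, $A_8^3$, $A_9^2D_6$, $D_6^4$, $A_{11}D_7E_6$, $E_6^4$, $A_{12}^2$, $D_8^3$, $A_{15}D_9$, $A_{17}E_7$, $D_{10}E_7^2$, $D_{12}^2$, $A_{24}$, $D_{16}E_8$, $E_8^3$, $D_{24}$\\\hline
$1^82^8$&17&$A_{1,2}^{16}$, $A_{3,2}^4A_1^4$, $D_{4,2}^2B_2^4$, $A_{5,2}^2B_2A_2^2$, $A_{7,2}C_3^2A_3$, $D_{5,2}^2A_3^2$, $C_4^4$, $D_{6,2}C_4B_3^2$, $A_{9,2}A_4B_3$, $E_{6,2}C_5A_5$, $C_6^2B_4$, $D_{8,2}B_4^2$, $D_{9,2}A_7$, $C_8F_4^2$, $E_{7,2}B_5F_4$, $C_{10}B_6$, $E_{8,2}B_8$\\\hline
$1^63^6$&6&$A_{2,3}^6$, $A_{5,3}D_{4,3}A_1^3$, $A_{8,3}A_2^2$, $E_{6,3}G_2^3$, $D_{7,3}A_3G_2$, $E_{7,3}A_5$\\\hline
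$2^{12}$&9&$A_{1,4}^{12}$, $B_{2,2}^6$, $B_{3,2}^4$, $B_{4,2}^3$, $B_{6,2}^2$, $B_{12,2}$, $D_{4,4}A_{2,2}^4$, $C_{4,2}A_{4,2}^2$, $A_{8,2}F_{4,2}$\\\hline
$1^42^24^4$&5&$A_{3,4}^3A_{1,2}$, $A_{7,4}A_1^3$, $D_{5,4}C_{3,2}A_1^2$, $E_{6,4}B_2A_2$, $C_{7,2}A_3$\\\hline
$1^45^4$&2&$A_{4,5}^2$, $D_{6,5}A_1^2$\\\hline
$1^22^23^26^2$&2&$A_{5,6}B_{2,3}A_{1,2}$, $C_{5,3}G_{2,2}A_1$\\\hline
$1^37^3$&1&$A_{6,7}$\\\hline
$1^22^14^18^2$&1&$D_{5,8}A_{1,2}$\\\hline
$2^36^3$&2&$D_{4,12}A_{2,6}$, $F_{4,6}A_{2,2}$\\\hline
$2^210^2$&1&$C_{4,10}$
\end{tabular}
\medskip
\caption{The $69$ semisimple cases and the $11$ classes.}\label{tab:69}
\end{table}

\clearpage
\end{document}
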